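\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}\def\C{\mathbb{C}}\def\F{\mathbb{F}}
\def\un{\mathbf{1}}\def\normal{\trianglelefteq}
\def\Res{\mathrm{Res}}\def\Ind{\mathrm{Ind}}\def\Inf{\mathrm{Inf}}\def\Def{\mathrm{Def}}
\def\Hom{\mathrm{Hom}}\def\Aut{\mathrm{Aut}}\def\Out{\mathrm{Out}}\def\Prim{\mathrm{Prim}}
\newcommand{\step}[1]{\medskip\par\noindent{\bf Step #1:}}

\begin{document}
\centerline{\Large\bf Brauer relations in positive characteristic}
\vspace{1cm}
\begin{center}
Claude\\
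Autonomous unpublished manuscript
\end{center}

{\footnotesize\noindent{\bf Abstract:} Let $k$ be a field of characteristic $p>0$. We give generators for the relations between permutation $kG$-modules, for every finite group $G$. This completes the classification of Bartel and Spencer, by determining the primitive relations in the case they left open, that of $(p,p)$-Dress groups. Two related problems are solved in the last sections: we find the rank of the pairing defined by regulator constants of permutation lattices, and all the composition factors of the biset functor of $p$-permutation modules.\par}

\section{Introduction}

Let $k$ be a field and $G$ be a finite group. A {\em Brauer relation} over $k$ is an element $X-Y$ of the Burnside ring $B(G)$, where $X$ and $Y$ are finite $G$-sets such that $kX\cong kY$. In characteristic~0, such relations give identities between zeta functions of number fields. In characteristic $p$, they also give isomorphisms between $p$-parts of class groups (\cite{boltje}). We write $K_0(G)$ for the group of relations in characteristic~0, and $K(G)$ for the group of relations in a fixed characteristic $p>0$.

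Finding generators of these groups is an old problem. Relations can be induced from subgroups and inflated from quotients, so what has to be computed is the {\em primitive quotient}
$$\Prim(G)=K(G)\Big/\Big(\sum_{U<G}\Ind_U^GK(U)+\sum_{\un\neq Z\normal G}\Inf_{G/Z}^GK(G/Z)\Big),$$
or its analogue for $K_0$. In characteristic~0, the answer is due to Tornehave and Bouc for groups of prime power order (see \cite{dade}), and to Bartel and Dokchitser in general (\cite{BD}).

Say that $G$ is {\em cyclic modulo $p$} if $G/O_p(G)$ is cyclic; in that case $K(G)=0$. For a prime $q$, say that $G$ is a {\em $(p,q)$-Dress group} if $O^q(G)$ is cyclic modulo~$p$. Bartel and Spencer (\cite{BS1}, \cite{BS2}) computed $\Prim(G)$ for all $G$, except for the $(p,p)$-Dress groups which are not cyclic modulo $p$. Their description of $K(G)$ therefore excludes every group having such a subquotient, for instance every group involving $S_3$ when $p=2$. To our knowledge this case has remained open, and we settle it here.

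Some notation is needed when $G=C\rtimes P$, where $C$ is a cyclic $p'$-group and $P$ is a $p$-group. For a prime $l$ dividing $|C|$, let $C[l]$ be the subgroup of order $l$ of $C$, and set
$$N=C_P(C),\qquad N_l=C_P(C/C[l]).$$
If $H,H'\leq P$ meet $N$ trivially and $|H|\leq|H'|$, set
$$\Theta_{H,H'}=\sum_{D\leq C}\mu(|C:D|)\Big([G/DH]-\frac{|H'|}{|H|}\,[G/DH']\Big),$$
where $\mu$ is the M\"obius function. Let $\Gamma$ be the following graph. Its vertices are the subgroups of $P$ which have the largest order among those meeting $N$ trivially. Two vertices $H$ and $H'$ are joined if $\langle H,H'\rangle\neq P$, or if $H\cap N_l=H'\cap N_l$ for some~$l$.

\begin{theorem*}
Let $G$ be a $(p,p)$-Dress group which is not cyclic modulo $p$.
\begin{enumerate}
\item If $p$ divides $|O^p(G)|$, then $\Prim(G)=0$.
\end{enumerate}
Otherwise $G=C\rtimes P$ as above, all the $\Theta_{H,H'}$ lie in $K(G)$, and:
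\begin{enumerate}\setcounter{enumi}{1}
\item If $N\neq\un$, let $H_1,\ldots,H_c$ represent the connected components of $\Gamma$. Then $\Prim(G)\cong(\Z/p\Z)^{c-1}$, with basis $\Theta_{H_1,H_2},\ldots,\Theta_{H_1,H_c}$.
\item If $N=\un$ and $|C|$ is prime, then $\Prim(G)\cong\Z$. It is generated by $\Theta_{M,P}$, where $M$ is the maximal subgroup of the cyclic group $P$.
\item If $N=\un$ and $|C|$ is not prime, then $\Prim(G)=0$, unless all the groups $N_l\Phi(P)$ are equal to one group $W\neq\Phi(P)$. In that case $\Prim(G)\cong\Z/p\Z$. It is generated by $\Theta_{M,P}$, for any maximal subgroup $M$ of $P$ not containing $W$.
\end{enumerate}
\end{theorem*}

The resulting generators of $K(G)$, for arbitrary $G$, are listed in Corollary~\ref{all}.

The use of idempotents comes from Bouc's computation of the dimensions of some simple biset functors (\cite{simple}). There, a linear problem attached to an arbitrary group is first cut by idempotents of the Burnside algebra, and only $p$-elementary groups remain. What is left splits into blocks, according to the intersection with a fixed normal subgroup, and each block comes from a quotient in which this intersection is trivial. The last block is then studied modulo $p$. Our proof begins with such a cut, and its later steps resemble the other two. Since our problem is integral, we work over each local ring $\Z_{(q)}$, with an idempotent of Dress in place of the rational idempotent $e_G^G$. The use of a graph, and the shape of $\Theta_{H,H'}$, have a model in the treatment of quasi-elementary groups in~\cite{BD}.

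In the last two sections, the idempotents are used in their original rational form. Section~5 concerns the pairing between $K_0(G)$ and permutation lattices given by regulator constants. Torzewski (\cite{torzewski}) proved that its left kernel is $K(G)$ when $G$ has cyclic Sylow $p$-subgroups, and that this fails in general. We compute this kernel for all $G$, and we show that regulator constants of arbitrary lattices always cut out $K(G)$. Section~6 concerns the biset functor $\C pp_k$ of $p$-permutation modules. Baumann (\cite{baumann}, \cite{thesis}) found the composition factors of its subfunctor $\C B/\C K$, and some further families of composition factors. We give the complete list.

\section{Preliminary results}

The prime $p$ is fixed throughout. For an abelian group $A$ and a prime $q$, set $A_{(q)}=\Z_{(q)}\otimes_\Z A$. An element $u$ of $B(G)$ is determined by its {\em marks} $|u^U|$, for $U\leq G$, and $|u^G|$ is the coefficient of $[G/G]$ in $u$. We use the following standard facts.
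\begin{itemize}
\item (Conlon; see \cite{CR}, Section 81B, and \cite{benson}, Section 5.5) Let $X$ and $Y$ be finite $G$-sets, and $k$ be a field of characteristic $p$. Then $kX\cong kY$ if and only if $\Z_pX\cong\Z_pY$, if and only if $|X^U|=|Y^U|$ for all $U\leq G$ which are cyclic modulo $p$. So $K(G)$ is the common kernel of these marks. Similarly $K_0(G)$ is the common kernel of the marks at cyclic subgroups.
\item (Gluck, Yoshida; see \cite{book}, Section 2.5) The idempotent of $\Q B(G)$ with mark 1 at the conjugates of $U$, and 0 elsewhere, is
$$e_U^G=\frac{1}{|N_G(U)|}\sum_{X\leq U}|X|\,\mu(X,U)\,[G/X],$$
where $\mu(X,U)$ is the M\"obius function of the subgroup lattice.
\item (Dress \cite{dress}) For each prime $q$, the idempotent $f_q$ with mark 1 at the subgroups containing $O^q(G)$, and 0 elsewhere, belongs to $B(G)_{(q)}$.
\end{itemize}
The class of groups which are cyclic modulo $p$ is closed under subgroups and quotients, and so is the class of $(p,q)$-Dress groups.

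\begin{lemma}\label{two primes}
If $G$ is a $(p,q)$-Dress group and a $(p,r)$-Dress group, with $q\neq r$, then $G$ is cyclic modulo $p$.
\end{lemma}
\begin{proof}
Set $\bar G=G/O_p(G)$. The normal subgroups $O^q(\bar G)$ and $O^r(\bar G)$ are cyclic, and each Sylow subgroup of $\bar G$ lies in one of them. So all Sylow subgroups of $\bar G$ are cyclic and normal, and $\bar G$ is cyclic.
\end{proof}

\begin{notation}
Let $P$ be a $p$-group. For $N\normal P$, let $I(P,N)$ be the kernel of $\Res_N^P:B(P)\to B(N)$. For $H,H'\leq P$ with $|H|\leq|H'|$, set
$$d(H,H')=[P/H]-\frac{|H'|}{|H|}\,[P/H']\in B(P).$$
\end{notation}
If $|H|\leq|H''|\leq|H'|$, then
\begin{equation}\label{chain}
d(H,H')=d(H,H'')+\frac{|H''|}{|H|}\,d(H'',H').
\end{equation}

\begin{lemma}\label{blocks}
The group $I(P,N)$ is generated by the elements $d(H,H')$ such that $H\cap N=H'\cap N$.
\end{lemma}
\begin{proof}
For $V\leq N$, we have
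$$|H|\cdot|(P/H)^V|=|\{x\in P\mid V^x\leq H\cap N\}|.$$
So the non-zero element $|H|\,\Res_N^P[P/H]$ depends only on $R=H\cap N$. Its point stabilizers are the $P$-conjugates of $R$. Hence these elements are linearly independent when $R$ runs through representatives of the $P$-classes of subgroups of $N$.

It follows that $I(P,N)$ is the direct sum, over these $R$, of the groups of elements $v=\sum_{H\cap N=R}n_H[P/H]$ with $\sum n_H/|H|=0$. If $H'$ has largest order subject to $H'\cap N=R$, such an element $v$ equals $\sum n_H\,d(H,H')$.
\end{proof}

\section{Primitive relations and idempotents}

\begin{notation}
Let $q$ be a prime, possibly equal to $p$, and set $J=O^q(G)$. Let $L_q(G)$ be the group of all $v\in B(G/J)$ such that $|v^{U/J}|=0$ whenever $J\leq U\leq G$ and $U$ is cyclic modulo $p$. Let $L'_q(G)$ be its subgroup
$$L'_q(G)=\sum_{J\leq U<G}\Ind_{U/J}^{G/J}L_q(U)+\sum_{\un\neq Z\normal G}\Inf_{G/JZ}^{G/J}L_q(G/Z).$$
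\end{notation}
This makes sense because $O^q(U)=J$ for $U\geq J$, and $O^q(G/Z)=JZ/Z$. By transitivity of inflation, the minimal normal subgroups $Z$ suffice in the second sum. Let $\rho:B(G)\to B(G/J)$ be the ring homomorphism induced by $X\mapsto X^J$, so that $|\rho(u)^{U/J}|=|u^U|$ for $U\geq J$.

\begin{proposition}\label{cut}
The map $\rho$ sends $K(G)_{(q)}$ onto $L_q(G)_{(q)}$, and induces an isomorphism
$$\Prim(G)_{(q)}\cong\big(L_q(G)/L'_q(G)\big)_{(q)}.$$
\end{proposition}
\begin{proof}
Clearly $\rho(K(G))\subseteq L_q(G)$. Let $v\in L_q(G)_{(q)}$. The mark of $f_q\cdot\Inf_{G/J}^Gv$ at $U$ is $|v^{U/J}|$ if $U\geq J$, and 0 otherwise. So this element lies in $K(G)_{(q)}$, and its image is $v$. This proves the first claim.

Let $X$ be a $U$-set. Then $(\Ind_U^GX)^J$ is empty if $U\not\geq J$, and is $\Ind_{U/J}^{G/J}X^J$ otherwise. If $Y$ is a $G/Z$-set, then $(\Inf_{G/Z}^GY)^J=\Inf_{G/JZ}^{G/J}Y^{JZ/Z}$. By the first claim for $U$ and for $G/Z$, the map $\rho$ therefore sends the localized denominator of $\Prim(G)$ onto $L'_q(G)_{(q)}$.

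It remains to show that this localized denominator contains each $u\in K(G)_{(q)}$ with $\rho(u)=0$. All the marks of $f_qu$ vanish, so $u=(1-f_q)u$. As $|(1-f_q)^G|=0$, the element $1-f_q$ is a $\Z_{(q)}$-linear combination of elements $[G/U]$ with $U<G$. Finally $[G/U]\cdot u=\Ind_U^G\Res_U^Gu$, and $\Res_U^Gu\in K(U)_{(q)}$.
\end{proof}

\begin{notation}
Let $a(G)\geq0$ generate the ideal $\{|u^G|\mid u\in K(G)\}$ of $\Z$. For $G\neq\un$, let $b(G)$ be the greatest common divisor of the integers $a(G/Z)$, for $\un\neq Z\normal G$. The mark at $G$ induces a homomorphism $t_G:\Prim(G)\to\Z/b(G)\Z$.
\end{notation}

Apart from the case $q=p$ of Assertion~2 of Corollary~\ref{reduction}, the next two statements are essentially in \cite{BS1} and \cite{BS2}. Proposition~\ref{cut} gives short proofs of them.

\begin{lemma}\label{top}
If $G$ is cyclic modulo $p$, then $a(G)=0$. If $G$ is a $(p,q)$-Dress group which is not cyclic modulo $p$, then $a(G)=q$. In all other cases $a(G)=1$.
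\end{lemma}
\begin{proof}
Assume that $G$ is not cyclic modulo $p$. Fix a prime $q$, and set $J=O^q(G)$ and $Q=G/J$. By Proposition~\ref{cut}, the ideal $a(G)\Z_{(q)}$ is generated by the marks $|v^Q|$, for $v\in L_q(G)$. If $J$ is not cyclic modulo $p$, then $1\in L_q(G)$, so $a(G)$ is prime to $q$.

Suppose that $J$ is cyclic modulo $p$. Then $|v^Q|\equiv|v^{\un}|=0$ modulo $q$, for all $v\in L_q(G)$. By Lemma~\ref{two primes}, it is now enough to find $v\in L_q(G)$ with $|v^Q|=q$. Let $\mathcal{F}$ be the set of groups $U/J$, where $U\geq J$ is cyclic modulo $p$. Then $Q\notin\mathcal{F}$. If $q=p$, the members of $\mathcal{F}$ are the subgroups of $Q$ which centralize the cyclic $p'$-group $J/O_p(J)$. So if $q=p$, or if $Q$ is cyclic, one maximal subgroup $M$ of $Q$ contains all the members of $\mathcal{F}$, and we take $v=q[Q/Q]-[Q/M]$.

Otherwise $\mathcal{F}$ consists of cyclic groups, and $Q$ has a quotient $E\cong C_q\times C_q$. We then take for $v$ the inflation of $q[E/E]-\sum_{|F|=q}[E/F]+[E/\un]$.
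\end{proof}

\begin{corollary}\label{reduction}
Let $q$ be a prime, and set $J=O^q(G)$.
\begin{enumerate}
\item If $J$ is not cyclic modulo $p$, then $t_G$ becomes an isomorphism after localization at $q$.
\item If $J$ is cyclic modulo $p$, and $p$ divides $|J|$, then $\Prim(G)=0$.
\end{enumerate}
\end{corollary}
\begin{proof}
In Assertion~1, we have $L_q(U)=B(U/J)$ for all $U\geq J$. So the first sum in $L'_q(G)$ is the kernel of the mark at $G/J$. The values of this mark on the second sum generate $b(G)\Z_{(q)}$, and Proposition~\ref{cut} applies.

For Assertion~2, we may assume that $G$ is not cyclic modulo $p$. The group $Z=O_p(J)$ is a non-trivial normal $p$-subgroup of $G$. A subgroup $U\geq Z$ is cyclic modulo $p$ exactly when $U/Z$ is. Hence $L_q(G/Z)=L_q(G)$, and $\Prim(G)_{(q)}=0$. Moreover $a(G/Z)=q$, so $b(G)$ divides $q$. For a prime $r\neq q$, Lemma~\ref{two primes} and Assertion~1 now give $\Prim(G)_{(r)}=0$.
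\end{proof}

\section{Proof of the theorem}

Assertion~1 is the case $q=p$ of Assertion~2 of Corollary~\ref{reduction}. So let $C=O^p(G)$ have order prime to $p$. Then $C$ is cyclic, and $G=C\rtimes P$ for a Sylow $p$-subgroup $P$. For $V\leq P$, the group $CV$ is cyclic modulo $p$ if and only if $V\leq N$. In particular $N\neq P$. The letter $l$ denotes a prime divisor of $|C|$, and $C^l$ is the subgroup of index $l$ of $C$. We will use the following fact.
\begin{itemize}
\item[$(*)$] A non-trivial automorphism of $p$-power order of a cyclic $l$-group is of the form $x\mapsto x^a$, with $a\not\equiv1$ modulo $l$. So it fixes no non-trivial element of any subquotient.
\end{itemize}

\step{1} {\em The primes other than $p$.} All quotients of $G$ are $(p,p)$-Dress groups, so $b(G)\in\{0,p\}$ by Lemma~\ref{top}. The group $G/N$ is not cyclic modulo $p$. By~$(*)$, neither is $G/C^l$, for a suitable $l$. Hence $b(G)=p$, unless $N=\un$ and $|C|$ is prime. In the latter case $C$ is the only minimal normal subgroup of $G$, and $b(G)=0$.

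By Lemma~\ref{two primes} and Corollary~\ref{reduction}, the map $t_G$ is an isomorphism locally at each prime $r\neq p$. So in the situations of Assertions 2 and 4, the finitely generated group $\Prim(G)$ is a finite $p$-group, and equals $\Prim(G)_{(p)}$.

\step{2} {\em A presentation at $p$.} Identify $G/C$ with $P$, and set $L=L_p(G)$ and $L'=L'_p(G)$. Then $L=I(P,N)$. By Lemma~\ref{blocks}, it is generated by the elements $d(H,H')$ with $H\cap N=H'\cap N$. We claim that $L'$ is generated by those among them which satisfy at least one of the conditions
\begin{itemize}
\item[(a)] $\langle H,H'\rangle\neq P$;
\item[(b)] $H\cap N\neq\un$;
\item[(c)] $H\cap N_l=H'\cap N_l$ for some $l$.
\end{itemize}
A minimal normal subgroup of $G$ is either some $C[l]$, or a $p$-group, and then it lies in $N$. Conversely, a normal subgroup of $P$ contained in $N$ is normal in~$G$. Thus
$$L'=\sum_{M<P}\Ind_M^PI(M,M\cap N)+\sum_{\substack{Z\normal P\\ \un\neq Z\leq N}}\Inf_{P/Z}^PI(P/Z,N/Z)+\sum_lI(P,N_l).$$
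Apply Lemma~\ref{blocks} to each term. The first sum is generated by all the elements of type (a), the third by all those of type (c), and the second by some of those of type (b). If $d(H,H')$ satisfies (b) but not (a), then $Z=H\cap N=H'\cap N$ is normalized by $\langle H,H'\rangle=P$. So $d(H,H')$ lies in the second sum, and the claim holds.

\step{3} {\em Lifting to $G$.} A product of transitive $G$-sets of coprime cardinalities is transitive. So we can set
$$\varepsilon=\prod_l\big(1-[G/C^lP]\big)=\sum_{D\leq C}\mu(|C:D|)\,[G/DP].$$
For $v\in L$, set $\sigma(v)=\varepsilon\cdot\Inf_P^Gv$. Then $\rho(\sigma(v))=v$, because $\rho(\varepsilon)=1$.

We check that $\sigma(v)\in K(G)$. Let $U\leq G$ be cyclic modulo $p$. Up to conjugation $U=V\times(U\cap C)$, with $V\leq P$. If $V\leq N$, the mark of $\Inf_P^Gv$ at $U$ is $|v^V|=0$. Otherwise $V$ acts non-trivially on the Sylow $l$-subgroup of $C$, for some $l$. By $(*)$, the group $U\cap C$ then has order prime to $l$, so it acts trivially on $G/C^lP\cong C/C^l$. By $(*)$ again, $V$ has exactly one fixed point on this set. Hence $|\varepsilon^U|=0$.

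As $[G/DP]\cdot[G/CH]=[G/DH]$, we have $\Theta_{H,H'}=\sigma(d(H,H'))$. Thus $\Theta_{H,H'}\in K(G)$, and it corresponds to $d(H,H')$ under the isomorphism $\Prim(G)_{(p)}\cong(L/L')_{(p)}$ of Proposition~\ref{cut}.

\step{4} {\em The case $N\neq\un$.} Let $\mathcal{S}$ be the set of subgroups of $P$ meeting $N$ trivially. They are all proper. By condition (b), the group $L/L'$ is generated by the elements $d(H,H')$ with $H,H'\in\mathcal{S}$.

Suppose that $H,H'\in\mathcal{S}$ and $|H|<|H'|$. Choose a maximal subgroup $M\geq H$ of $P$, and set $H''=H'\cap M$. Then $|H|\leq|H''|\leq|H'|$. Both $d(H,H'')$ and $d(H'',H')$ are of type (a), since $M$ and $H'$ are proper. By (\ref{chain}),
\begin{equation}\label{smaller}
d(H,H')\in L'\quad\hbox{whenever }H,H'\in\mathcal{S}\hbox{ and }|H|<|H'|.
\end{equation}
If $H,H'\in\mathcal{S}$ have the same order and are not vertices of $\Gamma$, it follows that $d(H,H')=d(H,H_1)-d(H',H_1)\in L'$.

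Now let $H$ and $H'$ be vertices. If they are joined, then $d(H,H')\in L'$. So by (\ref{chain}), the class of $d(H,H')$ in $L/L'$ depends only on the components of $H$ and $H'$. If $H\neq H'$, then $H$ has a subgroup $F$ of index $p$, and by (\ref{smaller})
$$p\,d(H,H')=d(F,H')-d(F,H)\in L'.$$
Hence $L/L'$ is an $\F_p$-vector space spanned by $d(H_1,H_2),\ldots,d(H_1,H_c)$.

To see that these vectors are independent, define $\psi:B(P)\to\F_p^c$ as follows. It sends $[P/H]$ to the $i$-th basis vector if $H$ is a vertex in the component of $H_i$, and to 0 if $H$ is not a vertex. This is well defined: conjugate vertices lie in a common maximal subgroup of $P$, so they are joined.

Let $d(H,H')$ be one of the generators of $L'$ from Step~2. If $H$ is a vertex, then $H'$ is a vertex joined to $H$. If $H$ is not a vertex but $H'$ is, then $p$ divides $|H'|/|H|$. In every case $\psi(d(H,H'))=0$. So $\psi(L')=0$, whereas the vectors $\psi(d(H_1,H_i))$, for $i\geq2$, are independent. With Steps 1 and 3, this proves Assertion~2.

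\step{5} {\em The case $N=\un$.} Here $L$ is generated by the elements $d(H,P)$. By (\ref{chain}) and condition (a), the group $L/L'$ is generated by the elements $\theta_M=d(M,P)$, where $M$ is a maximal subgroup of $P$.

If $|C|$ is prime, then $P$ is cyclic, so the $\Z_{(p)}$-module $\Prim(G)_{(p)}$ is cyclic. By Step~1 and Lemma~\ref{top}, the map $t_G$ is a surjection $\Prim(G)\to p\Z$. It is therefore injective locally at $p$, and it is injective locally at the other primes by Step~1. As $t_G(\Theta_{M,P})=-p$, Assertion~3 follows.

Assume now that $|C|$ is not prime. If some $N_l$ is trivial, then $L'=L$, in agreement with Assertion~4. So suppose that all the $N_l$ are non-trivial. By~$(*)$, the integer $|C|$ is then square free. Each $N_l$ embeds in $\Aut(C[l])$, so it is cyclic. It is also proper, because $N_l\cap N_{l'}=\un$ for $l'\neq l$. Condition (c) gives, for maximal subgroups $M$ and $M'$:
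\begin{itemize}
\item If $M\geq N_l$, then $\theta_M\in L'$.
\item If neither $M$ nor $M'$ contains $N_l$, then $M\cap N_l=\Phi(N_l)=M'\cap N_l$, so $\theta_M-\theta_{M'}=d(M,M')\in L'$.
\end{itemize}
Hence $L=L'$ if some $N_l$ lies in $\Phi(P)$. The same holds if some maximal subgroup contains one group $N_{l'}$ but not another group $N_l$. In the remaining case, the group $W=N_l\Phi(P)$ is independent of $l$, and $\Phi(P)<W<P$. Then $L/L'$ is generated by $\theta_M$, for any maximal subgroup $M\not\geq W$. Choose a maximal subgroup $M_0\geq W$, and set $F=M\cap M_0$. Then
$$p\,\theta_M=p\,\theta_{M_0}+d(F,M_0)-d(F,M)\in L'.$$

Finally, let $\psi:B(P)\to\F_p$ send $[P/H]$ to 1 if $H$ is a maximal subgroup not containing $W$, and to 0 otherwise. Let $d(H,H')$ be of type (a) or (c). Its image under $\psi$ is 0 if $H$ is not maximal. If $H$ is maximal, then (a) forces $H'=H$, and (c) implies that $H\geq W$ if and only if $H'\geq W$. So $\psi(L')=0$, while $\psi(\theta_M)=1$. This proves Assertion~4, and the theorem.\qed

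\begin{corollary}\label{all}
Let $X$ be any finite group. Then $K(X)$ is generated by the elements $\Ind_T^X\Inf_{T/S}^T\Theta$, where $S\normal T\leq X$, and where $G=T/S$ and $\Theta\in K(G)$ are as follows.
\begin{enumerate}
\item $G$ is not a $(p,r)$-Dress group for any prime $r$, and there is a prime $q$ such that all its proper quotients are $(p,q)$-Dress groups. Here $\Theta$ is one arbitrarily chosen relation with $|\Theta^G|=1$.
\item $G$ is a $p'$-group with $O^q(G)$ cyclic for some prime $q$. Here $\Theta$ is one of the primitive relations in characteristic 0 listed in {\rm\cite{BD}, Theorem A}.
\item $G=C\rtimes P$, and $\Theta$ is one of the relations in Assertions 2, 3 and 4 of the theorem.
\end{enumerate}
\end{corollary}
\begin{proof}
By induction on $|X|$, it suffices to show that these relations generate $\Prim(G)$ for each $G$. If $G$ is not a $(p,r)$-Dress group for any $r$, then $a(G)=1$ and $t_G$ is an isomorphism, by Lemma~\ref{top} and Corollary~\ref{reduction}. Moreover $q$ divides $b(G)$ exactly when all proper quotients of $G$ are $(p,q)$-Dress groups.

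If $G$ is a $(p,q)$-Dress group with $q\neq p$ and $\Prim(G)\neq0$, then $G$ is a $p'$-group by Corollary~\ref{reduction}. So $K$ and $K_0$ agree on all its subquotients. The case $q=p$ is the theorem.
\end{proof}

\begin{remark}
In Case 1, one can take $\Theta=\sum_rx_r|G|_{r'}f_r$. Here $r$ runs through the prime divisors of $|G|$, and the integers $x_r$ satisfy $\sum_rx_r|G|_{r'}=1$.
\end{remark}

\begin{remark}
The graph $\Gamma$ is disconnected for many groups. Let $P$ be any non-cyclic $p$-group generated by two elements $x$ and $y$ of order $p$. Let both act on a group $C$ of prime order by the same automorphism of order $p$. The vertices of $\Gamma$ are then the subgroups of order $p$ not contained in $N$. Each lies in a unique maximal subgroup of $P$, and $N_l=P$. So $\langle x\rangle$ and $\langle y\rangle$ are in different components, and $\Theta_{\langle x\rangle,\langle y\rangle}$ is primitive. The smallest example is $G=C_2\times S_3$, with $p=2$ and $\Prim(G)\cong\Z/2\Z$.
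\end{remark}

\section{A bilinear form for regulator constants}

Let $\Theta=\sum_Hn_H[G/H]\in K_0(G)$, and let $M$ be a $\Z G$-lattice. Choose a $G$-invariant positive definite form $(\;,\,)$ on $\Q M$. The {\em regulator constant} (\cite{DD})
$$\mathcal{C}_\Theta(M)=\prod_H\det\Big(\frac{1}{|H|}(\;,\,)\,\Big|\,M^H\Big)^{n_H}\in\Q^\times$$
does not depend on this choice. Let $v_p$ be the $p$-adic valuation. It is known that $v_p(\mathcal{C}_\Theta(M))=0$ for all $M$ when $\Theta\in K(G)$ (see \cite{bartel}, \cite{torzewski}).

Let $U=P\rtimes C$ be cyclic modulo $p$, with $P=O_p(U)$. For a simple $\F_pC$-module $V$, let $d_V$ be its multiplicity in $P/\Phi(P)$, and write $d_1$ for that of the trivial module. Let $z(U)$ be the number of non-trivial $V$ with $d_V\geq1$, increased by 1 if $d_1\geq2$. Then $z(U)=0$ if and only if $U$ is cyclic.

\begin{theorem}\label{regulator}
Let $G$ be a finite group.
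\begin{enumerate}
\item Consider the pairing $(\Theta,X)\mapsto v_p(\mathcal{C}_\Theta(\Z X))$ on $K_0(G)\times B(G)$. Its left kernel is the common kernel of the marks at the subgroups $U$ which are cyclic modulo $p$ with $z(U)=1$. Its rank is the number of conjugacy classes of these subgroups.
\item This left kernel equals $K(G)$ if and only if $z(U)\leq1$ for all $U\leq G$ which are cyclic modulo $p$.
\item If $\Theta\in K_0(G)$ and $v_p(\mathcal{C}_\Theta(M))=0$ for all $\Z G$-lattices $M$, then $\Theta\in K(G)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Define a linear form $\lambda$ on $\Q B(G)$ by $\lambda([G/H])=v_p(|H|)$. For the standard form on $\Z X$, the $H$-orbit sums are an orthogonal basis of $(\Z X)^H$. This gives $v_p(\mathcal{C}_\Theta(\Z X))=-\lambda(\Theta\cdot X)$. The idempotents $e_U^G$ are an orthogonal basis for the bilinear form $(u,v)\mapsto\lambda(uv)$, and those with $U$ non-cyclic span $\Q K_0(G)$. So we must decide for which non-cyclic $U$ the number $\lambda(e_U^G)$ is non-zero.

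The Tate cohomology group $\hat H^0(G,\Z_pX)$ has order $p^{\lambda(X)}$. Hence $\lambda$ vanishes on $K(G)$, and $\lambda(e_U^G)=0$ unless $U$ is cyclic modulo $p$ (compare \cite{shareshian}). For $U=P\rtimes C$ as above, the formula for $e_U^G$ gives
$$\lambda(e_U^G)=\frac{v_p(|U|)F_U(1)-F_U'(1)}{|N_G(U):U|},\quad\hbox{where}\quad F_U(t)=\sum_{X\leq U}\frac{\mu(X,U)}{|U:X|}\,t^{v_p(|U:X|)}.$$
Let $Z$ be an abelian minimal normal subgroup of $U$, with $\kappa$ complements. By a theorem of Gasch\"utz (\cite{gaschutz}), the Dirichlet polynomial $\sum_X\mu(X,U)|U:X|^{-s}$ is the product of that of $U/Z$ by $1-\kappa|Z|^{-s}$. Thus
$$F_U(t)=F_{U/Z}(t)\Big(1-\frac{\kappa}{|Z|}\,t^{v_p(|Z|)}\Big).$$
If $Z\leq\Phi(P)$, then $\kappa=0$. If $\Phi(P)=\un$ and $V\cong Z\leq P$, then $\kappa=|V:V^C|\cdot|\Hom_C(P/Z,V)|$. Also $|\Hom_C(V,V)|=|V|$, as $C$ is cyclic. By induction
$$F_U(t)=\frac{\varphi(|C|)}{|C|}\prod_{i=0}^{d_1-1}(1-p^{i-1}t)\prod_{V\neq\F_p}\ \prod_{i=0}^{d_V-1}\big(1-|V|^it^{\dim V}\big),$$
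where $\varphi$ is Euler's function. So $F_U$ vanishes at $t=1$ to order exactly $z(U)$. For $U$ non-cyclic, it follows that $\lambda(e_U^G)\neq0$ if and only if $z(U)=1$. This proves Assertions 1 and~2.

For Assertion 3, let $U\leq G$ be cyclic modulo $p$, and set $P=O_p(U)$. We prove that $|\Theta^U|=0$ by induction on $|U|$. Write $\Res_U^G\Theta=\sum_{H\leq U}m_H[U/H]$. For $\Z G$-lattices $M'\leq M$ of finite index,
$$\mathcal{C}_\Theta(M')/\mathcal{C}_\Theta(M)=\prod_H|M^H:M'^H|^{2n_H}.$$
Let $A=\bigoplus_{Q<P}\Z[U/Q]$, and let $A'$ be the kernel of the augmentation map $A\to\F_p$. Apply the formula to the lattices induced from $A'$ and $A$. By Frobenius reciprocity, we get $\sum_Hm_H\,v_p(|A^H:A'^H|)=0$.

The index $|A^H:A'^H|$ is $p$ if $H$ has an orbit of length prime to $p$ on some $U/Q$, that is, if $H\not\geq P$. Otherwise it is 1. Moreover $\sum_Hm_H=0$, because $\Res_U^G\Theta\in K_0(U)$. Counting orbits, we obtain
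$$0=\sum_{H\geq P}m_H=\frac{1}{|U:P|}\sum_{sP\in U/P}|\Theta^{\langle P,s\rangle}|.$$
By induction, only the generators of $U/P$ contribute to this sum. Hence $|\Theta^U|=0$.
\end{proof}

\begin{remark}
If the Sylow $p$-subgroups of $G$ are cyclic, then $z(U)\leq1$ for all $U$, and we recover Torzewski's theorem. For $p=3$, the degenerate example $C_3\times C_3\times S_3$ of~\cite{torzewski} has $z=2$.
\end{remark}

\section{The biset functor of $p$-permutation modules}

Let $k$ be algebraically closed of characteristic $p$. Let $T(G)=\C pp_k(G)$ be the complexified Green ring of direct summands of permutation $kG$-modules. Then $T$ is a biset functor, and it contains $\C B/\C K$. It has also been studied with more operations, as a $p$-permutation functor (\cite{ducellier}), and as a quotient of a fibered Burnside functor (\cite{BC}, \cite{BY}). The deflation computations below are close to those of \cite{ducellier} and \cite{BY}.

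We use these facts from Chapter 5 of~\cite{book}. If $Z\normal U$, then $\Def^U_{U/Z}e_U^U=m_{U,Z}\,e_{U/Z}^{U/Z}$ for some $m_{U,Z}\in\Q$. One calls $U$ a {\em $B$-group} if $m_{U,Z}=0$ for all $Z\neq\un$. Each $U$ has a quotient $B$-group $\beta(U)$ which maps onto all its other quotient $B$-groups. Moreover $m_{U,Z}\neq0$ if and only if $\beta(U)\cong\beta(U/Z)$.

The $B$-groups which are cyclic modulo $p$ were classified by Baumann (\cite{baumann}). They are the groups $E\rtimes C$, where $C$ is a cyclic $p'$-group and $E$ is a faithful $\F_pC$-module with $d_1\in\{0,2\}$ and $d_V\leq1$ for all non-trivial $V$. List them as $B_1,B_2,\ldots$, by non-decreasing order.

\begin{notation}
For $U$ cyclic modulo $p$, set $\bar U=U/O_p(U)$. Let $\xi$ be a primitive Dirichlet character, of conductor $m$ prime to $p$. If $m$ divides $|U|$, let $\xi_U$ be the character of $\Out(U)$ with value $\xi(a)$ at an automorphism inducing $s\mapsto s^a$ on $\bar U$. Let $H_{i,m}$ be the fibre product of $B_i\to\bar B_i$ and of a surjection $C_n\to\bar B_i$, where $n=\mathrm{lcm}(m,|\bar B_i|)$. Its isomorphism type does not depend on this surjection. As usual $S_{H,V}$ is the simple biset functor with minimal group $H$ and value $V$ at $H$.
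\end{notation}

\begin{theorem}\label{factors}
There is a decomposition $T=\bigoplus_\xi T_\xi$, indexed by the primitive Dirichlet characters of conductor prime to $p$, with the following properties. Let $m$ be the conductor of $\xi$.
\begin{enumerate}
\item There is a filtration $T_\xi=T_\xi^1\supset T_\xi^2\supset\cdots$, with zero intersection, such that $T_\xi^i/T_\xi^{i+1}\cong S_{H,\xi_H}$ for $H=H_{i,m}$.
\item For $H=H_{i,m}$, the dimension of $S_{H,\xi_H}(G)$ is the number of conjugacy classes of subgroups $U$ of $G$, cyclic modulo $p$, such that $\beta(U)\cong B_i$, $m$ divides $|U|$, and $\xi_U$ is trivial on $N_G(U)$.
\end{enumerate}
\end{theorem}
\begin{proof}
For a biset functor $F$ over $\C$, the space $F(U)$ is a $\C B(U)$-module. Set $\hat F(U)=e_U^UF(U)$; it is the common kernel of the restrictions to proper subgroups. As in Section~3 of~\cite{simple},
\begin{equation}\label{decomposition}
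F(G)\cong\bigoplus_U\hat F(U)^{N_G(U)},\qquad x=\sum_U\frac{\Ind_U^G(e_U^U\,\Res_U^Gx)}{|N_G(U):U|}\quad\hbox{for }x\in F(G),
\end{equation}
where $U$ runs through the subgroups of $G$ up to conjugation.

Let $W(U)\subseteq\hat F(U)$ be subspaces which are stable under isomorphisms, deflations, and the maps $e_U^U\Inf_{U/Z}^U$. Then $F'(G)=\sum_{U\leq G}\Ind_U^GW(U)$ is a subfunctor with $\hat F'=W$. Indeed, stability under restriction and deflation follows by commuting these operations with induction. For inflation, it is enough to treat $x=\Inf_{G/Z}^Gw$ with $w\in W(G/Z)$. Then $\Res_U^Gx$ is zero if $UZ\neq G$, and is an inflation of $w$ otherwise, so (\ref{decomposition}) gives $x\in F'(G)$.

Now consider the pairs $(U,s)$, where $U\leq G$ is cyclic modulo $p$ and $s$ generates $\bar U$. To a $p$-permutation module, attach the value at $s$ of the Brauer character of its Brauer quotient at $O_p(U)$. This identifies $T(G)$ with the algebra of $G$-invariant functions on these pairs, and sends $kX$ to the function $(U,s)\mapsto|X^U|$ (\cite{BT}). So $\hat T(U)$ is the space of functions on the generators of $\bar U$ if $U$ is cyclic modulo $p$, and is zero otherwise.

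Thus $\hat T(U)=\bigoplus_\xi W_\xi(U)$, where $W_\xi(U)$ is the line of functions $\phi$ such that $\phi(s^a)=\xi(a)^{-1}\phi(s)$ if $U$ is cyclic modulo $p$ and $m$ divides $|U|$, and is zero otherwise. The group $\Out(U)$ acts on this line by $\xi_U$. Let $U$ be cyclic modulo $p$, and let $Z\normal U$.
\begin{itemize}
\item The map $e_U^U\Inf_{U/Z}^U$ is the pull-back of functions along $\bar U\to\overline{U/Z}$. It embeds $W_\xi(U/Z)$ in $W_\xi(U)$.
\item If $Z$ is a $p$-group, this pull-back is bijective. The Frobenius identity gives $\Def_{U/Z}^U(e_U^U\Inf_{U/Z}^U\phi)=m_{U,Z}\,\phi$ for $\phi\in\hat T(U/Z)$.
\item If $Z$ is a $p'$-group, deflation takes the summand cut out by $|Z|^{-1}\sum_{x\in Z}x$. So $(\Def_{U/Z}^U\phi)(s')=|Z|^{-1}\sum_s\phi(s)$, summed over the generators $s$ of $\bar U$ above $s'$. This maps $W_\xi(U)$ onto $W_\xi(U/Z)$. For $\xi=1$, it shows that $m_{U,Z}\neq0$.
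\end{itemize}
Passing through a chief series, we see that for any $Z$, deflation maps $W_\xi(U)$ into $W_\xi(U/Z)$. When $m$ divides $|U/Z|$, this map is non-zero exactly when $\beta(U)\cong\beta(U/Z)$.

Therefore the lines $W_\xi(U)$ with $\beta(U)\cong B_j$ for some $j\geq i$ define a subfunctor $T_\xi^i$. These subfunctors have zero intersection, and $T=\bigoplus_\xi T_\xi^1$. Set $S=T_\xi^i/T_\xi^{i+1}$. Let $\mathcal{U}$ be the class of groups $U$, cyclic modulo $p$, with $\beta(U)\cong B_i$ and $m$ dividing $|U|$. Then $\hat S(U)=W_\xi(U)$ for $U\in\mathcal{U}$, and $\hat S(U)=0$ otherwise.

The group $H=H_{i,m}$ lies in $\mathcal{U}$, because $B_i$ is its quotient by a normal $p'$-subgroup. Each $U\in\mathcal{U}$ maps onto $H$. Indeed, given a surjection $U\to B_i$, the induced map $\bar U\to\bar B_i$ factors through $C_n$. The image of the resulting map $U\to H$ contains $O_p(H)$ and maps onto $C_n$.

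So deflation and inflation give isomorphisms between the lines $\hat S(U)$ and $\hat S(H)$, in both directions. By (\ref{decomposition}), the functor $S$ is simple, with minimal group $H$, and $S(H)=W_\xi(H)$. This proves Assertion~1. Assertion~2 follows from~(\ref{decomposition}).
\end{proof}

\begin{remark}
Let $H=C_p\rtimes C_n$, where $C_n$ acts faithfully and $n>1$. Then $H$ is a $B$-group, and its automorphisms act trivially on $\bar H$. So $S_{H,\C}$ occurs once in $T_\xi$ for each $\xi$ of conductor dividing $n$. Its multiplicity in $\C pp_k$ is therefore $\varphi(n)$, as found in~\cite{thesis}.
\end{remark}

\end{document}
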